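\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym, mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
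\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bk}{{\boldsymbol{\kappa}}}
\newcommand{\bn}{{\boldsymbol{\nu}}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tP}{\widetilde{P}}

\numberwithin{equation}{section}

\begin{document}

\title[Descents along arbitrary nilpotent orbits]{Descents of representations of finite unitary groups along arbitrary nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C33; Secondary 05E05}

\begin{abstract}
A nilpotent orbit turns a representation of $\UU_n(\Fq)$ into a representation of the reductive stabilizer of the orbit. Orbits of hook type give the Bessel and Fourier-Jacobi descents. We compute the character of this representation for every orbit, every irreducible representation and every $q$, in terms of generalized Kostka polynomials. We deduce a multiplicity formula, a column removal rule which extends the descent theorem of Liu and Wang, and the exact range of $q$ in which all orbits below the wavefront set occur.
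\end{abstract}

\maketitle

\section{Introduction}

Given a representation $\pi$ of a group $G$, one would like to know how it decomposes under a subgroup $H$. For classical groups, the best understood instances are the Bessel and Fourier-Jacobi models of the Gan-Gross-Prasad conjecture \cite{GGP}. There $H$ is the semidirect product of a smaller classical group and a unipotent group, both determined by a nilpotent orbit of hook type $[r,1^{n-r}]$. The same construction applies to any nilpotent orbit, and produces from $\pi$ a representation of the reductive stabilizer of the orbit. In this paper we determine this representation for finite unitary groups.

Our point of departure is the theorem of D. Liu and Z. Wang \cite[Theorem 1.1]{LW1}. Let $\pi_\lambda$ be the unipotent representation of $\UU_n(\Fq)$ attached to a partition $\lambda$ with $k$ rows. They show that the quotient of $\pi_\lambda$ along $[r,1^{n-r}]$ vanishes for $r>k$, and that for $r=k$ it is obtained by deleting the first column of $\lambda$. Here $q$ is odd, and is large in the Fourier-Jacobi case. For large odd $q$ the remaining hook multiplicities were found in \cite{LW2, Wa}; see also \cite{LMS}. For a general orbit the \emph{dimension} of the quotient is a multiplicity in a generalized Gelfand-Graev representation. It can be computed from the work of N. Kawanaka \cite{Ka} (cf. \cite{AT} for $\GL_n$), or by iterating hook quotients as Z. Peng and Z. Wang do in \cite{PW}. As far as we know, the \emph{action of the full stabilizer} has otherwise been studied only in special cases. F. Shi and Z. Wang \cite{ShW} determine its invariants for the Shalika orbit $[2^m]$, and D. Prasad \cite{P} and O. Gorodetsky and Z. Hazan \cite{GH} treat cuspidal representations of $\GL_n(\Fq)$ and rectangular orbits.

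We now fix notation. Throughout, $q$ is an arbitrary power of an arbitrary prime, and representations are complex. For a partition $\mu$ we write $\mu^\TT$ for its transpose, $\ell(\mu)$ for its length, and $n(\mu)=\sum(i-1)\mu_i$. Partitions are ordered by dominance.

Let $\mu$ be a partition of $n$ having $n_r$ parts equal to $r$. The nilpotent orbit of type $\mu$ determines a unipotent subgroup $N_\mu\subset\UU_n(\Fq)$, normalized by
\[
M_\mu=\prod_{r\geq1}\UU_{n_r}(\Fq),
\]
and a Weil representation $\omega_\mu$ of $M_\mu\ltimes N_\mu$. These are recalled in Section \ref{sec4}. The {\sl Whittaker quotient} of $\pi$ along $\mu$ is the representation
\[
\CQ_\mu(\pi):=\Hom_{N_\mu}(\omega_\mu,\pi)
\]
of $M_\mu$. For $1\le r\le n$ let $\CD^r(\pi)$ be the restriction of $\CQ_{[r,1^{n-r}]}(\pi)$ to $\UU_{n-r}(\Fq)$, and let $\CD^0(\pi)$ be the tensor product of $\pi$ with the Weil representation of $\UU_n(\Fq)$. Then $\CD^{2\ell+1}(\pi)$ and $\CD^{2\ell}(\pi)$ are the Bessel and Fourier-Jacobi quotients $\CQ^{\mathrm B}_\ell(\pi)$ and $\CQ^{\mathrm{FJ}}_\ell(\pi)$ of \cite{LW1}.

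Next we describe the parameters of classes and characters. Let $F(a)=a^{-q}$ on $\overline{\mathbb F}_q^\times$, and let $T_d$ be the group of fixed points of $F^d$, of order $q^d-(-1)^d$. The character groups $\widehat T_d$ form a direct system under the norm maps. Denote by $\Phi$ and $\Theta$ the sets of $F$-orbits in $\overline{\mathbb F}_q^\times$ and in $\varinjlim\widehat T_d$. By \cite{LS}, the irreducible representations $\pi_\bl$ of $\UU_n(\Fq)$ are indexed by the families of partitions $\bl=(\lambda(\varphi))_{\varphi\in\Theta}$ with $\sum|\varphi||\lambda(\varphi)|=n$. The unipotent ones are those supported at the trivial character.

Let $\Lambda$ be the $\mathbb C$-algebra of symmetric functions, with the usual elements $p_j$, $e_j$, $s_\lambda$. Put $\CA=\bigotimes_{\varphi\in\Theta}\Lambda$, and give it the bilinear form for which the products $s_\bl=\prod_\varphi s_{\lambda(\varphi)}(\varphi)$ are orthonormal. If $\theta\in\widehat T_d$ lies in the orbit $\varphi$, write $p_d(\theta)=p_{d/|\varphi|}(\varphi)$, and assign degree $d$ to this element. Each $f\in\Phi$ defines a ring homomorphism
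\[
\iota_f:\Lambda\to\CA,\qquad p_j\mapsto\sum_{\theta\in\widehat T_{j|f|}}\theta(a)\,p_{j|f|}(\theta)\qquad(a\in f).
\]

The last ingredient is a family of symmetric functions. Let $\bn=(\nu^1,\nu^2,\ldots)$ be a sequence of partitions, almost all empty, and let $\mu$ have $|\nu^r|$ parts equal to $r$. Cut the set of indices $i$ with $\mu_i=r$ into consecutive blocks of sizes $\nu^r_1,\nu^r_2,\ldots$, and write $i\sim j$ if $i$ and $j$ are in the same block. Put
\begin{equation}\label{defH}
\CH_\bn(t):=\prod_{i<j}(1-R_{ij})\prod_{i<j,\ i\not\sim j}(1-tR_{ij})^{-1}\ e_{\mu_1}\cdots e_{\mu_{\ell(\mu)}},
\end{equation}
where $i,j\le\ell(\mu)$, and the raising operator $R_{ij}$ adds $1$ to the $i$-th subscript and subtracts $1$ from the $j$-th. The coefficient of $s_\lambda$ in $\CH_\bn(t)$ is the generalized Kostka polynomial $K_{\lambda^\TT;R}(t)$ of \cite{SW}, where the sequence $R$ contains a rectangle $[r^b]$ for each part $b$ of $\nu^r$. Our main result reads as follows.

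\begin{theorem}\label{main}
Let $\pi_\bl$ be an irreducible representation of $\UU_n(\Fq)$, let $\mu$ be a partition of $n$, and let $m=(m_r)\in M_\mu$. For $f\in\Phi$ let $\nu^r(f)$ be the Jordan type of $m_r$ at an eigenvalue $a\in f$, and put $\bn(f)=(\nu^r(f))_{r\geq 1}$. Then
\[
\tr\big(m\mid\CQ_\mu(\pi_\bl)\big)=(-1)^{\binom n2-n(\mu)}\varepsilon_\bl\,\Big\langle s_\bl,\ \prod_{f\in\Phi}\iota_f\,\CH_{\bn(f)}\big((-q)^{|f|}\big)\Big\rangle,
\]
where $\varepsilon_\bl$ is the sign in Proposition \ref{char}. In particular, the trace of a unipotent element on $\CQ_\mu(\pi_\lambda)$ is $\pm K_{\lambda^\TT;R}(-q)$.
\end{theorem}

In Theorem \ref{mult} we convert this into a formula for the multiplicity of every irreducible representation of $M_\mu$. We also obtain a general form of the descent theorem. For $\pi=\pi_\bl$ define a partition $\mu^\pi$ of $n$ by
\[
\mu^\pi_i=\sum_{\varphi}|\varphi|\,\lambda(\varphi)^\TT_i.
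\]
Let $\pi^{\le j}$ and $\pi^{>j}$ be obtained from $\pi$ by keeping, respectively deleting, the first $j$ columns of every $\lambda(\varphi)$. Write $\mu^{\le j}=[\mu_1,\ldots,\mu_j]$ and $\mu^{>j}=[\mu_{j+1},\ldots]$.

\begin{theorem}\label{descent}
Let $\pi$ be an irreducible representation of $\UU_n(\Fq)$, and let $\mu$ be a partition of $n$.

(i) $\CQ_\mu(\pi)=0$ unless $\mu\le\mu^\pi$, and $\dim\CQ_{\mu^\pi}(\pi)=1$.

(ii) If $\mu_1+\cdots+\mu_j=\mu^\pi_1+\cdots+\mu^\pi_j$, then
\[
\CQ_\mu(\pi)\cong\CQ_{\mu^{\le j}}(\pi^{\le j})\boxtimes\CQ_{\mu^{>j}}(\pi^{>j})
\]
as representations of $M_{\mu^{\le j}}\times M_{\mu^{>j}}$, which is all of $M_\mu$ when $\mu_j>\mu_{j+1}$.
\end{theorem}

Part (i) is the known description of the wavefront set (see \cite{Ka, PW}), which comes out of the same proof. The descent theorem of \cite{LW1} is the case $\pi=\pi_\lambda$, $\mu=[k,1^{n-k}]$, $j=1$ of part (ii). For hooks in general we obtain the following rule. For large odd $q$ it is due to \cite{LW2, Wa}, and what is new is that no condition on $q$ is needed.

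\begin{theorem}\label{hook}
Let $\pi_\bl$ and $\pi_\bk$ be irreducible representations of $\UU_n(\Fq)$ and $\UU_{n-r}(\Fq)$, where $0\le r\le n$. The multiplicity of $\pi_\bk$ in $\CD^r(\pi_\bl)$ is zero unless $|\lambda(\varphi)_i-\kappa(\varphi)_i|\le1$ for all $\varphi$ and $i$. In that case it equals
\[
\prod_{\varphi\in\Theta}\ \prod_{j\geq1}\ \sum_{l=0}^{c_j(\varphi)}(-1)^{l|\varphi|},\qquad c_j(\varphi):=\#\{i:\lambda(\varphi)_i=\kappa(\varphi)_i=j\}.
\]
\end{theorem}

Peng and Wang \cite[Theorem 1.2]{PW} proved that, for large $q$, every orbit below the wavefront set gives a nonzero quotient. Here a condition on $q$ is really necessary, and we find the exact one.

\begin{theorem}\label{nonvan}
(i) Let $\pi$ be an irreducible representation of $\UU_n(\Fq)$. If $q\geq n$, or if $\pi$ is unipotent, then $\CQ_\mu(\pi)\neq0$ for all $\mu\le\mu^\pi$.

(ii) If $q<n$, then there is an irreducible $\pi$ with $\mu^\pi=[n]$ and $\CQ_{[n-1,1]}(\pi)=0$.
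\end{theorem}

The proof of Theorem \ref{main} runs as follows. The Jordan decomposition and a Cayley transform reduce the trace of $m$ to exponential sums over nilpotent Hermitian matrices, which we collect into a symmetric function. We test these sums against the character of the Weil representation of a dual pair $(\UU_n,\UU_{n'})$, written as a Gauss sum. This gives a recursion which shortens every row of $\mu$ by one. It is a character-theoretic version of the theorem of R. Gomez and C.-B. Zhu \cite{GZ} on theta lifts of Whittaker models, whose finite field analog is also used in \cite{PW}. On the other side, $\CH_\bn$ is built from the vertex operators of N. Jing \cite{J} and of M. Shimozono and M. Zabrocki \cite{SZ}, and an identity of S. O. Warnaar \cite{War} shows that it obeys the same recursion.

We add some comments on the scope of these results.

\begin{itemize}
\item Beyond hooks, the multiplicities can grow with $q$. For example, the quotient of the Steinberg representation of $\UU_5(\Fq)$ along $[3,2]$ has dimension $q^2$, and $M_\mu$ acts on it through a cyclic group of order $q+1$. The general formula in Theorem \ref{mult} involves signs, and we do not obtain a cancellation-free rule.

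\item Theorem \ref{descent} (ii) is a counterpart of the row removal rule of H. Kraft and C. Procesi \cite{KP} for singularities of nilpotent orbit closures.

\item The main computation, Theorem \ref{nilp}, is carried out for $\GL_n(\Fq)$ as well, because general linear groups occur in centralizers of semisimple elements.
\end{itemize}

Sections \ref{sec2} and \ref{sec3} contain what we need on symmetric functions and on Deligne-Lusztig characters. Section \ref{sec4} constructs the Whittaker quotients in all characteristics, and Section \ref{sec5} proves Theorem \ref{main}. Multiplicities, including Theorem \ref{hook}, are treated in Section \ref{sec6}. Theorems \ref{descent} and \ref{nonvan} are proved in Section \ref{sec7}.

\section{Remarks on symmetric functions}\label{sec2}

In this section we derive a recursion for $\CH_\bn$. Here $t$ is an indeterminate. All formulas may be specialized to any $t$ with $|t|>1$.

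\subsection{Hall-Littlewood functions}
We follow \cite{M} and use plethystic notation, with $\Omega[X]=\exp\sum_j p_j[X]/j$. Let $P_\nu[X;t]$ be the Hall-Littlewood function, put $\tP_\nu=t^{-n(\nu)}P_\nu[X;t^{-1}]$, and let $\tH_\nu=\tH_\nu(t)$ be the basis dual to $(\tP_\nu)$. By \cite[III.4 and III.6]{M},
\begin{equation}\label{HL}
\tH_\nu\in t^{n(\nu)}s_\nu+\sum_{\lambda>\nu}\mathbb Z[t]s_\lambda,\qquad
\tP_\nu\Big[\frac X{t-1}\Big]=\frac{\tH_\nu[X]}{a_\nu(t)},
\end{equation}
where $a_\nu$ is the polynomial such that $a_\nu(q)$ is the order of the centralizer of a unipotent element of type $\nu$ in $\GL_{|\nu|}(\Fq)$. Put
\[
(\lambda|\nu)=\sum_i\lambda^\TT_i\nu^\TT_i=\sum_{i,j}\min(\lambda_i,\nu_j).
\]
This is the dimension of the space of intertwiners between nilpotent matrices of types $\lambda$ and $\nu$. Warnaar's identity \cite[Theorem 1.1]{War}, with parameter $t^{-1}$, states that
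\[
\sum_{\lambda,\nu}t^{(\lambda|\nu)}\tP_\lambda[Y]\tP_\nu[X]=\Omega[X+Y+(t-1)XY].
\]
Replace $X$ by $X/(t-1)$ and take the coefficient of $\tP_\lambda[Y]$. This gives
\begin{equation}\label{K}
\CK\tH_\lambda=\sum_\nu\frac{t^{(\lambda|\nu)}}{a_\nu(t)}\tH_\nu,\qquad\text{where}\quad \CK P:=\Omega\Big[\frac X{t-1}\Big]P[X+1].
\end{equation}
The map $\CK$ takes values in the completion of $\Lambda$ with respect to degree, and it is clearly injective. Operators of this shape appear in \cite{GHT}.

\subsection{Vertex operators}
For variables $w_1,\ldots,w_b$ put $\bw=\sum w_i$, $\bw^*=\sum w_i^{-1}$ and $\Delta(w)=\prod_{i<j}(1-w_j/w_i)$. Let $[w^\gamma]$ denote the coefficient of $w^\gamma$. Define an operator of degree $rb$ by
\[
B_{r,b}P=(-1)^{rb}[w_1^r\cdots w_b^r]\ \Delta(w)\,\Omega[-\bw X]\,P[X+(1-t)\bw^*].
\]
Up to the involution $s_\lambda\mapsto s_{\lambda^\TT}$, it is the operator attached to the rectangle $[r^b]$ in \cite{SZ}. Put
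\[
B_{r,\nu}=B_{r,\nu_1}B_{r,\nu_2}\cdots,\qquad B_\bn=\cdots B_{3,\nu^3}B_{2,\nu^2}B_{1,\nu^1}.
\]
Since $\Omega[-(1-t)u]=(1-u)/(1-tu)$, we have, in the notation of \eqref{defH} and with $\ell(\mu)$ variables,
\begin{equation}\label{prod}
B_\bn P=(-1)^{|\mu|}[w^\mu]\ \frac{\Delta(w)}{\prod_{i<j,\,i\not\sim j}(1-tw_j/w_i)}\,\Omega[-\bw X]\,P[X+(1-t)\bw^*].
\end{equation}
In particular $\CH_\bn=B_\bn1$. Parts (ii)--(iv) of the next lemma are known (cf. \cite{SW, SZ}), and we include a short proof.

\begin{lemma}\label{B}
(i) $\CK B_{r,b}=B_{r-1,b}\CK$.

(ii) $B_{0,b}\tH_\nu=t^{([b]|\nu)}\tH_\nu$.

(iii) $B_{1,b}\tH_\nu=\tH_{\nu\cup[b]}$.

(iv) For fixed $r\geq1$, the operators $B_{r,b}$ commute with each other.
\end{lemma}

\begin{proof}
(i) The substitution $X\mapsto X+1$ multiplies $\Omega[-\bw X]$ by $\prod(1-w_i)$. The substitution $X\mapsto X+(1-t)\bw^*$ multiplies $\Omega[X/(t-1)]$ by $\prod(1-w_i^{-1})$. The ratio of these factors is $(-1)^bw_1\cdots w_b$.

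(ii) Write $B_{0,b}\tH_\nu=\sum_\lambda c_{\lambda\nu}\tH_\lambda$. By \eqref{HL} we have $\sum_\nu\tH_\nu[X]\tH_\nu[Y]/a_\nu=\Omega[XY/(t-1)]$. Applying $B_{0,b}$ in $X$ multiplies this kernel by
\[
[w^0]\,\Delta(w)\,\Omega[-\bw X-\bw^*Y].
\]
The substitution $w_i\mapsto w_{b+1-i}^{-1}$ shows that this factor is symmetric in $X$ and $Y$. Hence $c_{\lambda\nu}/a_\nu=c_{\nu\lambda}/a_\lambda$, and it suffices to show that $(c_{\lambda\nu})$ is triangular with the stated diagonal.

The conjugate of $B_{0,b}$ by $s_\lambda\mapsto s_{\lambda^\TT}$ is
\[
B'P=[w^0]\,\Delta(w)\,\Omega[\bw X]\,P[t\bw^*+(X-\bw^*)].
\]
Define $s_\eta$ for a sequence of integers $\eta$ by the Jacobi-Trudi determinant. A symmetric polynomial $\sum c_\beta x^\beta$ equals $\sum c_\beta s_\beta$, and Bernstein's formula \cite[I.5, Example 29]{M} gives
\[
[w^\gamma]\,\Delta(w)\,\Omega[\bw X]\,s_\beta[X-\bw^*]=s_{(\gamma,\beta)}.
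\]
So $B'$ sends the monomial symmetric function of type $\kappa$ to $\sum_\eta t^{\eta_1+\cdots+\eta_b}s_\eta$, where $\eta$ runs over the rearrangements of $\kappa$ in $\mathbb Z_{\geq 0}^{b+|\kappa|}$. For $\eta\neq\kappa$, the function $s_\eta$ is either zero or $\pm s_\gamma$ for a partition $\gamma<\kappa$. It follows that $B_{0,b}s_\nu-t^{\nu^\TT_1+\cdots+\nu^\TT_b}s_\nu$ is a combination of the $s_\lambda$ with $\lambda>\nu$. Now use \eqref{HL}.

(iii) By (i), (ii) and \eqref{K}, the two sides have the same image under $\CK$.

(iv) For $r=1$ use (iii). Then induct on $r$, using (i) and the injectivity of $\CK$.
\end{proof}

For a partition $\rho$ put $\bn_\rho=(\nu^2\cup\rho,\nu^3,\nu^4,\ldots)$.

\begin{proposition}\label{recH}
If $\nu^r=\emptyset$ for all $r\geq2$, then $\CH_\bn=\tH_{\nu^1}$. In general,
\[
\CK\CH_\bn=\sum_\rho\frac{t^{(\nu^1|\rho)}}{a_\rho(t)}\CH_{\bn_\rho}.
\]
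\end{proposition}

\begin{proof}
The first claim is Lemma \ref{B} (iii). By Lemma \ref{B} (i) we then have $\CK\CH_\bn=\cdots B_{2,\nu^3}B_{1,\nu^2}\CK\tH_{\nu^1}$. Expand $\CK\tH_{\nu^1}$ by \eqref{K} and apply Lemma \ref{B} (iii) again.
\end{proof}

\section{Deligne-Lusztig characters}\label{sec3}

We use the following facts, which are valid for all $q$. An account in the language of symmetric functions is given in \cite{TV}.

The conjugacy class of $g\in\UU_n(\Fq)$ is determined by its Jordan types $\nu(f)$, $f\in\Phi$, which are subject only to $\sum|f||\nu(f)|=n$. The centralizer of $g$ has order
\begin{equation}\label{cent}
(-1)^n\prod_fa_{\nu(f)}\big((-q)^{|f|}\big).
\end{equation}
The centralizer of the semisimple part of $g$ is the product over $f$ of the groups $\UU_{|\nu(f)|}(\mathbb F_{q^{|f|}})$ for $|f|$ odd and $\GL_{|\nu(f)|}(\mathbb F_{q^{|f|}})$ for $|f|$ even.

The Green function of a torus of cycle type $\rho$, at a unipotent element of type $\nu$, equals $\langle p_\rho,\tH_\nu(q)\rangle$ for $\GL_n(\Fq)$ (see \cite[III.7 and Chapter IV]{M}). It equals $\langle p_\rho,\tH_\nu(-q)\rangle$ for $\UU_n(\Fq)$. The latter is Ennola duality, proved in \cite{HS} in large characteristic and in \cite{Ka} in general.

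Finally, identify the monomial $\prod_ip_{d_i}(\theta_i)\in\CA$ with the Deligne-Lusztig character \cite{DL} of the torus $\prod_i T_{d_i}$ and its character $\boxtimes_i\theta_i$. The theorem of Lusztig and Srinivasan \cite{LS} says that $s_\bl$ then becomes $\varepsilon_\bl\pi_\bl$ for a sign $\varepsilon_\bl$.

\begin{proposition}\label{char}
If $g\in\UU_n(\Fq)$ has Jordan types $\nu(f)$, then
\[
\pi_\bl(g)=\varepsilon_\bl\Big\langle s_\bl,\prod_f\iota_f\,\tH_{\nu(f)}\big((-q)^{|f|}\big)\Big\rangle.
\]
Thus $\varepsilon_\bl$ is the sign which makes the right side positive at $g=1$.
\end{proposition}

\begin{proof}
The pairing $\langle p_d(\theta),\iota_f(p_j)\rangle$ equals $j\sum_{a\in f}\theta(a)$ if $d=j|f|$, and is zero otherwise. The pairing of two products of power sums is the sum, over all matchings of their factors, of the products of the pairings of matched factors. Hence for any $P_f\in\Lambda$, almost all equal to $1$,
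\[
\Big\langle\prod_ip_{d_i}(\theta_i),\prod_f\iota_fP_f\Big\rangle=\sum_{(a_i)\in\prod T_{d_i}}\ \prod_i\theta_i(a_i)\prod_f\Big\langle\prod_{i:\,a_i\in f}p_{d_i/|f|},\,P_f\Big\rangle.
\]
For $P_f=\tH_{\nu(f)}((-q)^{|f|})$, the right side is the value at $g$ of the Deligne-Lusztig character, by the character formula \cite[Theorem 4.2]{DL}. The proposition follows by linearity.
\end{proof}

Let $\CA_{\le j}$ be the span of those $s_\bl$ for which every $\lambda(\varphi)$ has at most $j$ columns. By the Littlewood-Richardson rule, $\CA_{\le i}\,\CA_{\le j}\subset\CA_{\le i+j}$.

\begin{lemma}\label{col}
For all $f\in\Phi$ and $i\geq0$ we have $\iota_f(e_i)\in\CA_{\le|f|}$.
\end{lemma}

\begin{proof}
The series $\sum_i(-1)^i\iota_f(e_i)=\exp(-\sum_j\iota_f(p_j)/j)$ is a product of factors indexed by $\varphi\in\Theta$. Fix $a\in f$, put $d=|f|$, $c=|\varphi|$, $l=\mathrm{lcm}(c,d)$, and regard $\varphi$ as a subset of $\widehat T_l$. The function $\theta\mapsto\theta(a)$ is constant on the $F^d$-orbits in $\varphi$, which have size $l/d$. So the factor at $\varphi$ is
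\[
\exp\Big(-\sum_{i\geq1}\frac d{il}\sum_{\theta\in\varphi}\theta(a)^ip_{il/c}(\varphi)\Big)=\prod_y\ \prod_{\theta\in\varphi/F^d}\big(1-\theta(a)y^{l/c}\big),
\]
where $y$ runs over the variables of the copy of $\Lambda$ indexed by $\varphi$. The inner product is a polynomial in $y$ of degree $d$. Splitting it into linear factors writes the expression as a product of $d$ series of the form $\sum_i\zeta^ie_i(\varphi)$. Such a product involves only Schur functions with at most $d$ columns.
\end{proof}

\section{Whittaker quotients}\label{sec4}

In this section and the next, $E$ is either $\mathbb F_{q^2}$ or $\Fq\times\Fq$, with its nontrivial $\Fq$-involution $a\mapsto\bar a$. We put $\epsilon=-1$ in the first case, $\epsilon=1$ in the second, and $t=\epsilon q$. A Hermitian space is a free $E$-module $V$ with a nondegenerate Hermitian form, and $\dim$ denotes the rank over $E$. Thus the isometry group $\UU(V)$ is $\UU_n(\Fq)$ or $\GL_n(\Fq)$. Adjoints are denoted by $*$. Fix a nontrivial additive character $\psi$ of $\Fq$, and an element $\alpha\in E$ such that $\delta:=\alpha-\bar\alpha$ is a unit.

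\subsection{The data attached to a partition}\label{data}
Let $L_r$ be the $\Fq$-space with basis $v_{r-1},v_{r-3},\ldots,v_{1-r}$, and with the symmetric form for which $(v_i,v_j)$ is $1$ if $i+j=0$ and is $0$ otherwise. Given $\mu$, choose Hermitian spaces $W_r$ of dimension $n_r$ and put
\[
V=\bigoplus_rW_r\otimes L_r,\qquad G=\UU(V),\qquad M_\mu=\prod_r\UU(W_r).
\]
Grade $V$ by $\deg v_i=i$. Let $\se$ be the self-adjoint endomorphism given by $v_i\mapsto v_{i-2}$, which kills the last basis vector of each $L_r$. It is nilpotent of type $\mu$.

Write $\End_i$ for the endomorphisms of $V$ of degree $i$, and $z_i$ for the component of an endomorphism $z$ in $\End_i$. The adjoint preserves degrees. Let $\fg=\bigoplus\fg_i$ be the $\Fq$-space of self-adjoint endomorphisms. Since $\fg\otimes_{\Fq} E=\End(V)$, the trace form pairs $\fg_i$ perfectly with $\fg_{-i}$. Put
\[
N_i=G\cap(1+\End_{\geq i}),\qquad N_\mu=N_1,\qquad\psi_\mu(g)=\psi\big(\delta^{-1}\tr(\se g_2)\big)\quad(g\in N_2).
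\]
Then $\psi_\mu$ is a character of $N_2$ which is fixed by $M_\mu$. For a class function $\chi$ on $G$ and $m\in M_\mu$, put
\[
J\chi(m)=\frac1{|N_2|}\sum_{g\in N_2}\chi(mg)\overline{\psi_\mu(g)}.
\]

\subsection{The Cayley transform}
For nilpotent $z$ let $C(z)=(1+\alpha z)(1+\bar\alpha z)^{-1}=1+\delta z+\cdots$. The power series $C-1$ is invertible under composition, and $C(z^*)=(C(z)^*)^{-1}$. Hence $C$ is a $G$-equivariant bijection from the nilpotent elements of $\fg$ to the unipotent elements of $G$, and it preserves Jordan types. For nilpotent $x\in\fg_0$ and $i\geq1$ it maps $x+\fg_{\geq i}$ onto $C(x)N_i$. In particular $|N_i|=|\fg_{\geq i}|$.

\begin{lemma}\label{cayley}
If $u=C(x)\in M_\mu$ is unipotent, then
\[
J\chi(u)=\frac1{|\fg_{\geq2}|}\sum_{z\in\fg_{\geq2}}\chi(C(x+z))\,\bar\psi(\tr(\se z)).
\]
\end{lemma}

\begin{proof}
Put $\beta=1+\alpha x$. Then $u^{-1}C(x+z)=1+\delta\beta^{-1}z(\beta^*+\bar\alpha z)^{-1}$, so that
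\[
\psi_\mu\big(u^{-1}C(x+z)\big)=\psi\big(\tr((\beta\beta^*)^{-1}\se z)\big).
\]
Let $g$ act on $V_i$ by $\beta^{\lceil i/2\rceil}(\beta^*)^{\lfloor i/2\rfloor}$. This is a graded isometry which commutes with $x$, and $g\se g^{-1}=(\beta\beta^*)^{-1}\se$. Now replace $z$ by $gzg^{-1}$.
\end{proof}

\subsection{The Weil representation}
Let $\WW=\bigoplus_{i\text{ even}}\Hom(V_i,V_{i+1})$, on which $M_\mu$ acts by conjugation. For $g\in N_\mu$ the component $g_1$ is skew-adjoint, so $g_1=\xi-\xi^*$ for a unique $\xi=\xi(g)\in\WW$. The Cayley transform shows that every $\xi\in\WW$ occurs. The skew-Hermitian form
\[
\langle\xi,\xi'\rangle=\delta^{-1}\tr\big(\xi^*(\se\xi'-\xi'\se)\big)
\]
on $\WW$ is nondegenerate. Indeed, an endomorphism commuting with $\se$ sends the top vectors $W_r\otimes v_{r-1}$ into $\ker\se^r\subset V_{\le r-1}$, and so has no component of positive degree.

Assume in the rest of this section that $E=\mathbb F_{q^2}$. The Heisenberg group of $\WW$ is
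\[
\mathrm H(\WW)=\{(\xi,a)\in\WW\times E:a-\bar a=\langle\xi,\xi\rangle\},\qquad(\xi,a)(\xi',a')=(\xi+\xi',a+a'+\langle\xi,\xi'\rangle).
\]
By \cite[Theorem 3.3 and Corollary 4.9.2]{Ger} (see also \cite{IT}), for every $q$ its irreducible representation with central character $\psi$ extends to $\UU(\WW)\ltimes\mathrm H(\WW)$ in such a way that the character on $\UU(\WW)$ is
\begin{equation}\label{weil}
g\mapsto(-1)^{\dim\WW}(-q)^{\dim\ker(g-1)}.
\end{equation}
For $g\in N_\mu$ put
\[
a(g)=\delta^{-1}\Big(\tr(\se g_2\mid V_{\rm even})-\overline{\tr(\se g_2\mid V_{\rm odd})}\Big).
\]
We have $(gg')_2=g_2+g_2'+g_1g_1'$ and $g_2+g_2^*=g_1^2$. Moreover $g_1g_1'$ equals $-\xi^*\xi'$ on $V_{\rm even}$ and $-\xi\xi'^*$ on $V_{\rm odd}$. These identities show that $g\mapsto(\xi(g),a(g))$ is an $M_\mu$-equivariant homomorphism $N_\mu\to\mathrm H(\WW)$. It is onto unless $N_\mu=1$.

We define $\omega_\mu$ to be the pullback to $M_\mu\ltimes N_\mu$ of the above extension. Its restriction to $N_\mu$ is the only irreducible representation on which $N_2$ acts by $\psi_\mu$. Hence the $(N_2,\psi_\mu)$-isotypic subspace of $\pi$ is $\CQ_\mu(\pi)\otimes\omega_\mu$, and by \eqref{weil},
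\begin{equation}\label{trQ}
\tr\big(m\mid\CQ_\mu(\pi)\big)=(-1)^{\dim\WW}(-q)^{-\dim\WW^m}J\pi(m),\qquad m\in M_\mu.
\end{equation}

If $\mu=[r,1^{n-r}]$ with $r\geq 2$, then $N_\mu$ is the unipotent radical of the stabilizer of a full flag in an isotropic subspace of dimension $\lfloor r/2\rfloor$. For $r$ odd, $\WW=0$ and $\omega_\mu$ is the Bessel character. For $r$ even, $\dim\WW=n-r$ and $\omega_\mu$ is the Fourier-Jacobi datum. So, up to conjugation, we recover the data of \cite[Section 1]{LW1}.

\section{The character formula}\label{sec5}

Let $E$ be of either type. Let $x\in\fg_0$ be given by self-adjoint nilpotent endomorphisms of the spaces $W_r$, of Jordan types $\nu^r$, and put $\bn=(\nu^r)$. Let $c(x)$ be the dimension of the centralizer of $x$ in $\WW$. If $r\not\equiv s\pmod 2$, the maps $L_r\to L_s$ of degree $1$ form a space of dimension $\min(r,s)$. Therefore
\begin{equation}\label{cx}
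c(x)=\sum_{r<s,\ r\not\equiv s}r\,(\nu^r|\nu^s).
\end{equation}
Writing $[z]$ for the Jordan type of a nilpotent $z$, define
\[
S(x)=\frac{t^{-c(x)}}{|\fg_{\geq2}|}\sum_{z\in\fg_{\geq2}}\bar\psi(\tr(\se z))\,\tH_{[x+z]}(t)\in\Lambda.
\]
Most of this section is devoted to the following identity, from which Theorem \ref{main} will be deduced.

\begin{theorem}\label{nilp}
$S(x)=\epsilon^{n(\mu^\TT)}\CH_\bn(t)$.
\end{theorem}

\subsection{Gauss sums and the moment map}
We have $\sum_{a\in E}\psi(a\bar a)=t$. By diagonalization, any Hermitian form $h$ on $E^d$ satisfies
\begin{equation}\label{gauss}
\sum_{v\in E^d}\psi(h(v,v))=t^{d+\dim\operatorname{rad}h}.
\end{equation}
Let $V'$ be a Hermitian space of dimension $n'$, with isometry group $G'$ and space of self-adjoint endomorphisms $\fg'$. For nilpotent $z\in\fg$ and $y\in\fg'$, apply \eqref{gauss} to the form $\tr(A^*(A'z-yA'))$ on $\Hom(V,V')$. We get
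\[
t^{([z]|[y])}=t^{-nn'}\sum_{A\in\Hom(V,V')}\psi\big(\tr(zA^*A)-\tr(yAA^*)\big).
\]
The centralizer of $y$ in $G'$ has order $\epsilon^{n'}a_{[y]}(t)$. Apply \eqref{K} to the definition of $S(x)$, insert the last formula, and sum over $\fg_{\geq2}$. The component of $\CK S(x)$ of degree $n'$ becomes
\begin{equation}\label{KS}
(\CK S(x))_{n'}=\frac{\epsilon^{n'}t^{-c(x)-nn'}}{|G'|}\sum_{y\in\fg'\text{ nilpotent}}\tH_{[y]}\sum_{A\in\CX}\psi\big(\tr(xA^*A)-\tr(yAA^*)\big),
\end{equation}
where
\[
\CX=\{A\in\Hom(V,V'):A^*A\in\se+\fg_{\geq-1}\}.
\]
Looking at components of lowest degree, we see that each $A\in\CX$ is injective on a graded complement of $\ker\se$. In particular $A$ is injective on $V_{\geq1}$, and $\CX=\emptyset$ if $n'<\rk\se$.

Assume that $n'=\rk\se+n''$ with $n''\geq0$, and let $V''$ be a Hermitian space of dimension $n''$. Hermitian spaces are classified by their dimension, so we may take $V'=\bigoplus W'_r\otimes L_r$ with
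\[
W_1'=W_2\oplus V'',\qquad W'_r=W_{r+1}\quad(r\geq2).
\]
We use primes for the objects attached to $V'$ in Section \ref{sec4}, and write $\Hom_i$ for the maps $V\to V'$ of degree $i$.

Let $\sd\in\Hom_{-1}$ be given by the maps $L_r\to L_{r-1}$, $v_i\mapsto v_{i-1}$, which kill the last basis vector. Its image is $(V'')^\perp$. Let $\pr$ be the orthogonal projection of $V'$ onto this image. Let $\sigma:V'\to V$ be the map of degree $1$ which vanishes on $V''$ and is given by $L_{r-1}\to L_r$, $v_i\mapsto v_{i+1}$, on $(V'')^\perp$. Then
\[
\sd^*\sd=\se,\qquad\sd\sd^*=\se',\qquad\sd\sigma=\pr=\sigma^*\sd^*.
\]
Put $\CY=\sd+\Hom_{\geq0}$. This is a subset of $\CX$.

\begin{lemma}\label{orbit}
The map $G'\times\CY\to\CX$, $(g,A)\mapsto gA$, is onto, and each fiber has $|\UU(V'')||N_1'|$ elements.
\end{lemma}

\begin{proof}
A map $A$ belongs to $\CX$ if and only if $(Av,Aw)=(\sd v,\sd w)$ for all $v\in V_i$ and $w\in V_j$ with $i+j\geq2$. Both $A$ and $\sd$ are injective on $V_{\geq1}$. By Witt's theorem, after moving $A$ by $G'$ we may assume that $A=\sd$ on $V_{\geq1}$. If $v\in V_i$ with $i\le0$, then $Av-\sd v$ is orthogonal to $\sd V_{\geq2-i}=V'_{\geq1-i}$, and so lies in $V'_{\geq i}$. Thus $A\in\CY$.

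The group $\UU(V'')N'_1$ preserves $\CY$. Conversely, suppose that $A$ and $gA$ lie in $\CY$. Both map $V_{\geq i+1}$ onto $V'_{\geq i}$ for $i\geq1$. So $g$ preserves these subspaces and their orthogonal complements, and $g\in g_0N'_1$ for a graded isometry $g_0$. Comparing components of degree $-1$ gives $g_0\sd=\sd$, that is, $g_0\in\UU(V'')$.
\end{proof}

\subsection{Summation over $\CY$}
For $y\in\fg'$ put
\[
I(y)=\sum_{A\in\CY}\psi\big(\tr(xA^*A)-\tr(yAA^*)\big).
\]
This function is invariant under conjugation by $N'_1$. Let $x^\flat\in\fg'_0$ act as $x$ on each $W_r$ with $r\geq2$, and as zero on $V''$. Then $\sd x=x^\flat\sd$. Let $\fg''$ be the space of self-adjoint endomorphisms of $V''$. For nilpotent $x'\in x^\flat+\fg''$ put
\[
h(x')=\dim\{A\in\Hom_0:Ax=x'A\}.
\]

\begin{lemma}\label{sumY}
With both sums taken over nilpotent elements,
\[
\sum_{y\in\fg'}I(y)\tH_{[y]}=t^{nn'}|N'_1|\sum_{x'\in x^\flat+\fg''}t^{h(x')-c(x')}S(x').
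\]
\end{lemma}

\begin{proof}
Fix $\gamma\in E$ with $\gamma+\bar\gamma=1$. Write $A=\sd+A_0+A_+$, where $A_0\in\Hom_0$ and $A_+=\sum_{i\geq1}A_i\in\Hom_{\geq1}$. The Hermitian form $\tr(A^*(A'x-x^\flat A'))$ has $\sd$ in its radical, and it pairs $\Hom_i$ only with $\Hom_{-i}$. Therefore
\begin{equation}\label{phase}
\tr(xA^*A)-\tr(yAA^*)=\tr\big(A_0^*(A_0x-x^\flat A_0)\big)+\tr\big((x^\flat-y)AA^*\big).
\end{equation}

We first sum over $A_+$. Let $\fr=\{z\in\fg'_{\geq0}:(1-\pr)z(1-\pr)=0\}$. For $i\geq1$ the $\Fq$-linear map
\[
\Hom_i\to\fr_{i-1},\qquad A_i\mapsto A_i\sd^*+\sd A_i^*
\]
is onto, since $z$ is the image of $(\gamma\pr+1-\pr)z\sigma^*$. The component of degree $i-1$ of $AA^*-(\sd+A_0)(\sd+A_0)^*$ is $A_i\sd^*+\sd A_i^*$ plus, when $i\geq2$, an element of $\fg'_{i-1}=\fr_{i-1}$ which depends only on $A_0,\ldots,A_{i-1}$. So for fixed $A_0$ the product $AA^*$ is equidistributed in $(\sd+A_0)(\sd+A_0)^*+\fr$. By \eqref{phase}, $I(y)=0$ unless $y-x^\flat\in\fr^\perp=\fg''+\fg'_{\geq1}$. In that case write $y=x'+y_1+y_2+\cdots$ with $x'\in x^\flat+\fg''$. Then
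\begin{equation}\label{Iy}
I(y)=|\Hom_{\geq1}|\,\bar\psi(\tr(\se'y_2))\sum_{A_0}\psi\Big(\tr\big(A_0^*(A_0x-x'A_0)\big)-\operatorname{Tr}_{E/\Fq}\tr(A_0^*y_1\sd)\Big).
\end{equation}
Note that $y$ is nilpotent if and only if $x'$ is.

Next we find which $y_1$ can contribute. The operator $D:A_0\mapsto A_0x-x'A_0$ is self-adjoint for the nondegenerate form $\tr(A_0^*A_0')$ on $\Hom_0$. Translating $A_0$ by $\ker D$ shows that \eqref{Iy} vanishes unless $y_1\sd=DA$ for some $A\in\Hom_0$. As $x\sigma=\sigma x'$, this equation gives $y_1\pr=[A\sigma,x']$. Since $V''$ lies in degree $0$, we have $y_1=y_1\pr+(y_1\pr)^*(1-\pr)$. Since $\pr$ commutes with $x'$, it follows that $y_1=[\beta,x']$ for some $\beta\in\End'_1$. Replacing $\beta$ by $\gamma\beta-\bar\gamma\beta^*$, we may take $\beta$ skew-adjoint. Hence only the elements
\[
y_1=[\xi-\xi^*,x'],\qquad\xi\in\WW',
\]
can contribute. There are $|\fg'_1|t^{-2c(x')}$ of them. For each of them, the coset $x'+y_1+\fg'_{\geq2}$ is conjugate to $x'+\fg'_{\geq2}$ by any $g\in N'_1$ with $\xi(g)=\xi$. So all these cosets contribute equally.

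Finally let $y_1=0$. We have $2\dim\Hom_{\geq1}+\dim\Hom_0=nn'$, so \eqref{gauss} and \eqref{Iy} give
\[
I(y)=t^{nn'+h(x')}\bar\psi(\tr(\se'y_2)).
\]
The coset $x'+\fg'_{\geq2}$ thus contributes $t^{nn'+h(x')+c(x')}|\fg'_{\geq2}|S(x')$. As $|N_1'|=|\fg'_1||\fg'_{\geq2}|$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{nilp}}
Let $x'=x^\flat+x''$, where $x''\in\fg''$ is nilpotent of type $\rho$. The sequence of Jordan types of $x'$ is $\bn_\rho$. If $r\equiv s\pmod2$, the maps $L_r\to L_s$ of degree $0$ form a space of dimension $\min(r,s)$. Together with \eqref{cx} this gives
\begin{align*}
h(x')&=\sum_{r<s,\ r\not\equiv s}(2r-1)(\nu^r|\nu^s)+\sum_{r\text{ odd}}(\nu^r|\rho),\\
c(x')&=\sum_{r<s,\ r\not\equiv s}(r-1)(\nu^r|\nu^s)+\sum_{r\geq3\text{ odd}}(\nu^r|\rho).
\end{align*}
Hence $h(x')-c(x')-c(x)=(\nu^1|\rho)$. By \eqref{KS} and Lemmas \ref{orbit} and \ref{sumY},
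\[
(\CK S(x))_{n'}=\frac{\epsilon^{n'}}{|\UU(V'')|}\sum_{x''\in\fg''\text{ nilpotent}}t^{(\nu^1|[x''])}S(x^\flat+x'').
\]

We now induct on $\mu_1$. If $\mu_1\le1$, then $S(x)=\tH_{\nu^1}=\CH_\bn$. Otherwise the type $\mu'$ of $\se'$ has largest part $\mu_1-1$, and $n(\mu'^\TT)=n(\mu^\TT)-\rk\se$. The number of $x''$ of type $\rho$ is $|\UU(V'')|/(\epsilon^{n''}a_\rho(t))$. Summing over $n'$, and using the induction hypothesis and Proposition \ref{recH}, we obtain
\[
\CK S(x)=\epsilon^{n(\mu^\TT)}\sum_\rho\frac{t^{(\nu^1|\rho)}}{a_\rho(t)}\CH_{\bn_\rho}=\epsilon^{n(\mu^\TT)}\CK\CH_\bn.
\]
The theorem follows because $\CK$ is injective. \qed

\subsection{Proof of Theorem \ref{main}}
Let $E=\mathbb F_{q^2}$, and let $m=su$ be the Jordan decomposition. Let $N_2^s$ be the centralizer of $s$ in $N_2$. The semisimple part of an element of $mN_2$ lies in $sN_2$, so it is $N_2$-conjugate to $s$ by the Schur-Zassenhaus theorem. The elements of $mN_2$ with semisimple part $s$ form the coset $mN_2^s$. Thus $mN_2$ is the disjoint union of the conjugates of $mN_2^s$ by representatives of $N_2/N_2^s$. Since $\psi_\mu$ extends to a character of $M_\mu\ltimes N_2$ which is trivial on $M_\mu$, we get
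\begin{equation}\label{ss}
J\pi_\bl(m)=\frac1{|N_2^s|}\sum_{g\in N_2^s}\pi_\bl(sug)\overline{\psi_\mu(g)}.
\end{equation}

The algebra with involution $E[s]$ is the product of the algebras $E_f=\mathbb F_{q^{|f|}}\otimes_{\Fq}E$, over the orbits $f$ of eigenvalues of $s$. Accordingly each $W_r$ is an orthogonal sum of Hermitian $E_f$-spaces, whose forms are composed with the traces $E_f\to E$. The centralizer of $s$, the group $N_2^s$ and the restriction of $\psi_\mu$ are then the products over $f$ of the data of Section \ref{data}, formed with $E_f/\mathbb F_{q^{|f|}}$ and $\psi\circ\operatorname{Tr}$. For the factor $f$ the parameters are $\epsilon_f=(-1)^{|f|}$ and $t_f=(-q)^{|f|}$. If $\mu^f$ is its partition, then $\mu$ is the union over $f$ of $|f|$ copies of $\mu^f$.

Write $u=(C(x_f))_f$. The sequence of Jordan types of $x_f$ is $\bn(f)$. Insert Proposition \ref{char} into \eqref{ss} and apply Lemma \ref{cayley} in each factor. This gives
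\[
J\pi_\bl(m)=\varepsilon_\bl\Big\langle s_\bl,\prod_ft_f^{c(x_f)}\iota_fS(x_f)\Big\rangle.
\]
Now $\prod_ft_f^{c(x_f)}=(-q)^{\dim\WW^m}$ and $\prod_f\epsilon_f^{n((\mu^f)^\TT)}=(-1)^{n(\mu^\TT)}$. By \eqref{trQ} and Theorem \ref{nilp}, the formula of Theorem \ref{main} holds with the sign $(-1)^{\dim\WW+n(\mu^\TT)}\varepsilon_\bl$. Lastly, \eqref{cx} for $x=0$ shows that, modulo $2$,
\[
\dim\WW\equiv\sum_{i<j}(\mu_i+\mu_j)\mu_j\equiv\sum_{i<j}\mu_i\mu_j+n(\mu)=\binom n2-n(\mu^\TT)+n(\mu).
\]
This gives the stated sign. \qed

\section{Branching laws}\label{sec6}

We now pass from characters to multiplicities, first for a general orbit and then for hooks.

\subsection{The general case}
We use a generating function of the kind introduced for tensor products in \cite{HLR} (see \cite{LR} for unitary groups). Take alphabets $X,Z_1,Z_2,\ldots$ and an indeterminate $t$. Let $\Psi_d$ be the substitution $t\mapsto t^d$, $p_j\mapsto p_{jd}$ in every alphabet. Define a series $\VV$ without constant term by
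\[
\Xi:=\sum_\bn\CH_\bn[X]\prod_{r\geq1}\frac{\tH_{\nu^r}[Z_r]}{a_{\nu^r}(t)}=\exp\sum_{d\geq1}\frac{\Psi_d\VV}{d\,(t^d-1)}.
\]
It does not depend on $q$. Its coefficients are rational functions of $t$ with no poles in $|t|>1$.

Take copies of $\CA$ indexed by $r\geq0$, and distinguish them by superscripts. For $a\in T_d$ let $\iota_{d,a}$ be the substitution
\[
t\mapsto(-q)^d,\qquad p_j[X]\mapsto\sum_{\theta\in\widehat T_{jd}}\theta(a)p^{(0)}_{jd}(\theta),\qquad p_j[Z_r]\mapsto\sum_{\theta\in\widehat T_{jd}}\theta(a)^{-1}p^{(r)}_{jd}(\theta),
\]
and put $\VV_d=|T_d|^{-1}\sum_{a\in T_d}\iota_{d,a}\VV$. In other words, $\VV_d$ is obtained by expanding $\iota_{d,1}\VV$ and keeping the terms in which the product of the characters coming from $X$ agrees on $T_d$ with the product of those coming from the $Z_r$.

\begin{theorem}\label{mult}
The multiplicity of an irreducible representation $\boxtimes_r\pi_{\bk^r}$ of $M_\mu$ in $\CQ_\mu(\pi_\bl)$ is the absolute value of the coefficient of $s_\bl\otimes s_{\bk^1}\otimes s_{\bk^2}\otimes\cdots$ in
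\[
\exp\sum_{d\geq1}\frac{(-1)^d}d\VV_d.
\]
For unipotent representations $\pi_\lambda$ and $\pi_{\kappa^r}$ it equals $|U(-q)|$, where $U(t)$ is the coefficient of $s_\lambda[X]\prod_rs_{\kappa^r}[Z_r]$ in $\exp\sum_d(-1)^d\Psi_d\VV/d$. Moreover $U(t)$ is a polynomial.
\end{theorem}

\begin{proof}
Write the multiplicity as a sum over the conjugacy classes of $M_\mu$, using Theorem \ref{main}, Proposition \ref{char} and \eqref{cent}. Up to a global sign, the result is the stated coefficient in $\prod_{f\in\Phi}\iota_{|f|,a_f}\Xi$, where $a_f\in f$. Since $\iota_{d,a}\Psi_j=\iota_{jd,a}$, the logarithm of this product is
\[
\sum_{f}\sum_{j\geq1}\frac{\iota_{j|f|,a_f}\VV}{j\,((-q)^{j|f|}-1)}=\sum_{d\geq1}\frac1{d\,((-q)^d-1)}\sum_{a\in T_d}\iota_{d,a}\VV.
\]
As $(-q)^d-1=(-1)^d|T_d|$, the first assertion follows. In the unipotent case only trivial characters $\theta$ contribute, so $\VV_d$ may be replaced by the value of $\Psi_d\VV$ at $t=-q$. Finally, $U\in\mathbb Q(t)$ takes integer values at infinitely many integers, and is therefore a polynomial.
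\end{proof}

\subsection{Bessel and Fourier-Jacobi cases: proof of Theorem \ref{hook}}
Let $t=-q$, and write $1$ for the orbit $\{1\}\in\Phi$. Let $g\in\UU_{n-r}(\Fq)$ have Jordan types $\nu(f)$. Then, with a sign independent of $g$,
\begin{equation}\label{trD}
\tr\big(g\mid\CD^r(\pi_\bl)\big)=\pm\Big\langle s_\bl,\ \iota_1\big(B_{r,1}\tH_{\nu(1)}\big)\prod_{f\neq1}\iota_f\tH_{\nu(f)}(t^{|f|})\Big\rangle.
\end{equation}
For $r\geq2$ this is Theorem \ref{main}. For $r=0,1$ it follows from Proposition \ref{char}, \eqref{weil} and Lemma \ref{B} (ii), (iii).

Put $\mathbf p_d=\iota_1(p_d)=\sum_{\theta\in\widehat T_d}p_d(\theta)$, and let $\mathbf p_d^\perp$ be the adjoint of multiplication by $\mathbf p_d$. It is the derivation of $\CA$ which sends each $p_d(\theta)$ to $d$ and kills the generators of other degrees. So it kills $\iota_f(\Lambda)$ for $f\neq1$, and it sends $\iota_1(p_d)$ to $d|T_d|=(-1)^dd(t^d-1)$. Define operators $\mathbf B_r$ on $\CA$ by
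\[
\sum_r\mathbf B_rz^r=\exp\Big(-\sum_d\frac{(-z)^d}d\mathbf p_d\Big)\exp\Big(-\sum_d\frac{z^{-d}}d\mathbf p_d^\perp\Big).
\]
Comparing with the definition of $B_{r,1}$ at $w_1=-z$, we see that $\mathbf B_r$ acts on a product $\prod_f\iota_fP_f$ by replacing $P_1$ with $B_{r,1}P_1$. Hence \eqref{trD} and Proposition \ref{char} give
\begin{equation}\label{Dr}
\CD^r(\pi_\bl)=\pm\sum_\bk\langle s_\bl,\mathbf B_rs_\bk\rangle\,\varepsilon_\bk\pi_\bk.
\end{equation}
Next, $\exp(-\sum_dy^d\mathbf p_d/d)=\prod_\varphi\sum_i(-1)^iy^{i|\varphi|}e_i(\varphi)$. By the Pieri rule,
\[
\langle s_\bl,\mathbf B_rs_\bk\rangle=\pm\prod_\varphi\sum_\eta(-1)^{|\varphi||\eta|},
\]
where $\eta$ runs over the partitions such that $\lambda(\varphi)/\eta$ and $\kappa(\varphi)/\eta$ are both vertical strips.

Fix $\varphi$ and drop it from the notation. There is no such $\eta$ unless $|\lambda_i-\kappa_i|\le1$ for all $i$. Suppose that this holds. If $\lambda_i\neq\kappa_i$, then $\eta_i=\min(\lambda_i,\kappa_i)$. The $c_j$ rows with $\lambda_i=\kappa_i=j\geq1$ are consecutive. On these rows $\eta_i$ equals $j$, except on the last $l$ of them, where it equals $j-1$. Every choice of $0\le l\le c_j$, made independently for each $j$, gives a partition. This yields the product in Theorem \ref{hook} up to sign, and that product is nonnegative. \qed

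\medskip

In particular we obtain both first descents of a unipotent representation, for all $q$ and for either parity of the number of rows.

\begin{corollary}
Let $\lambda$ have $k\geq1$ rows, and let $\lambda^-$ be obtained by deleting its first column. Then $\CD^r(\pi_\lambda)=0$ for $r>k$, and $\CD^k(\pi_\lambda)=\pi_{\lambda^-}$. The representation $\CD^{k-1}(\pi_\lambda)$ is multiplicity free. Its constituents are the $q$ representations with partition $\lambda^-$ at the trivial character and $[1]$ at a nontrivial character of $T_1$, together with $\pi_{\lambda^-\cup[1]}$ if $\lambda_k\geq2$.
\end{corollary}

\begin{proof}
By Theorem \ref{hook}, the partition $\kappa$ of a constituent at the trivial character contains $\lambda^-$. This settles $r\geq k$, and leaves one box to be placed when $r=k-1$. If it is added to $\kappa$ in a row $i\le k$, then some $c_j$ equals $1$ and the multiplicity is zero. All other placements give multiplicity one.
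\end{proof}

\section{Descents}\label{sec7}

It remains to prove the column removal rule and the nonvanishing theorem. For $m\in M_\mu$, denote by $\CH_\mu(m)\in\CA$ the product over $f$ which occurs in Theorem \ref{main}.

\subsection{Proof of Theorem \ref{descent}}
Let $m'\in M_{\mu^{\le j}}$ and $m''\in M_{\mu^{>j}}$ have sequences of Jordan types $\bn'(f)$ and $\bn''(f)$, and let $m=(m',m'')$. No part of $\mu^{>j}$ exceeds a part of $\mu^{\le j}$. So Lemma \ref{B} (iv) gives
\[
\CH_{\bn(f)}=B_{\bn'(f)}\CH_{\bn''(f)}.
\]
We evaluate this by \eqref{prod}. There $P[X+(1-t)\bw^*]$ is the sum of $P[X]$ and of terms of negative degree in $w$. If $\ell_f$ is the number of variables $w_i$, then each coefficient of $\Omega[-\bw X]$ is up to sign a product of $\ell_f$ elementary symmetric functions, and $\sum_f|f|\ell_f\le j$. Apply $\iota_f$, multiply over $f$, and use Lemma \ref{col}. We find
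\begin{equation}\label{split}
\CH_\mu(m)=\CH_{\mu^{\le j}}(m')\,\CH_{\mu^{>j}}(m'')+\sum_iP_i'P_i'',
\end{equation}
where $\CH_{\mu^{\le j}}(m')$ and the $P'_i$ are homogeneous elements of $\CA_{\le j}$. The first has degree $|\mu^{\le j}|$, and the others have larger degree.

Let $\bl^{\le j}$ and $\bl^{>j}$ be the parameters of $\pi^{\le j}$ and $\pi^{>j}$, where $\pi=\pi_\bl$. Put $D=\mu^\pi_1+\cdots+\mu^\pi_j$, which is the degree of $s_{\bl^{\le j}}$. If $s_\bk\in\CA_{\le j}$, then $\langle s_\bl,s_\bk P''\rangle=\langle s_{\bl/\bk},P''\rangle$ vanishes unless $\bk\subset\bl^{\le j}$. Also $s_{\bl/\bl^{\le j}}=s_{\bl^{>j}}$. Hence for homogeneous $P'\in\CA_{\le j}$,
\[
\langle s_\bl,P'P''\rangle=\begin{cases}0,&\text{if }\deg P'>D,\\ \langle s_{\bl^{\le j}},P'\rangle\langle s_{\bl^{>j}},P''\rangle,&\text{if }\deg P'=D.\end{cases}
\]

Now pair \eqref{split} with $s_\bl$ and apply Theorem \ref{main}. If $|\mu^{\le j}|>D$, we get $\CQ_\mu(\pi)=0$, which is the first claim of (i). If $|\mu^{\le j}|=D$, the characters of the two sides of (ii) agree up to a constant sign. Both are characters of representations, so they are equal.

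For the second claim of (i), repeated use of (ii) with $j=1$ reduces us to the case $\mu^\pi=[n]$. Then every $\lambda(\varphi)$ has at most one column, and the claim is the case $r=n$ of Theorem \ref{hook}. \qed

\subsection{Proof of Theorem \ref{nonvan}}
We have $\CH_\mu(1)=\mathbf B_{\mu_1}\CH_{\mu^{>1}}(1)$. So Theorem \ref{main} and \eqref{Dr} give, for every $q$, the iteration formula of \cite{PW}:
\begin{equation}\label{iter}
\dim\CQ_\mu(\pi)=\dim\CQ_{\mu^{>1}}\big(\CD^{\mu_1}(\pi)\big).
\end{equation}
Note that $\Theta$ has exactly $q+1\geq3$ orbits of size one.

(i) Call $\pi_\bl$ {\sl sparse} if there are two distinct orbits $\varphi_0,\varphi_1$ of size one such that $\lambda(\varphi_0)$ is empty and $\lambda(\varphi_1)$ has at most one column. Unipotent representations are sparse. We prove the assertion for all $\pi=\pi_\bl$ which are sparse or satisfy $n\le q$, by induction on $n$. The case $n=0$ is trivial.

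Let $n>0$ and $\mu\le\mu^\pi$. If $\pi$ is sparse, take $\varphi_0$ as in the definition. If $n\le q$, take any orbit $\varphi_0$ of size one with $\lambda(\varphi_0)=\emptyset$. Put $c=\mu^\pi_1-\mu_1\geq0$. Let $\pi'$ be obtained by deleting the first column of every $\lambda(\varphi)$ and then placing $[1^c]$ at $\varphi_0$. By Theorem \ref{hook}, $\pi'$ occurs in $\CD^{\mu_1}(\pi)$. Moreover
\[
\mu^{\pi'}=[\mu^\pi_2+c,\mu^\pi_3,\ldots]\geq\mu^{>1}.
\]
If $\pi$ is sparse then so is $\pi'$, with the roles of $\varphi_0$ and $\varphi_1$ exchanged. So in both cases $\CQ_{\mu^{>1}}(\pi')\neq0$ by induction, and $\CQ_\mu(\pi)\neq0$ by \eqref{iter}.

(ii) Since $n\geq q+1$, we can choose $\bl$ so that $\lambda(\varphi)$ is a nonempty single column for each orbit of size one, and is empty for all other orbits. Then $\pi=\pi_\bl$ has $\mu^\pi=[n]$. A character of $\UU_1(\Fq)$ has parameter $[1]$ at some $\varphi$ of size one. For this $\varphi$ we have $c_1(\varphi)=1$ in Theorem \ref{hook}, so the character does not occur in $\CD^{n-1}(\pi)$. Therefore $\CQ_{[n-1,1]}(\pi)=0$. \qed

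\end{document}
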